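\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\K{\mathcal K}
\newcommand\Ga{\Gamma}
\newcommand\eps{\varepsilon}
\newcommand\ts{\otimes}
\newcommand\PA{\mathcal{PA}}
\newcommand\id{\operatorname{id}}
\newcommand\diag{\operatorname{diag}}
\newcommand\rank{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Persistence approximation and the Cuntz picture]
{Persistence approximation property and the Cuntz picture of equivariant $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oyono-Oyono and Yu proved that if a finitely generated group satisfies the
Baum-Connes conjecture with coefficients and has a cocompact universal example
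for proper actions, then its reduced crossed products have the persistence
approximation property. We give a short proof, based on the description of
equivariant $KK$-theory by homomorphisms. It needs no quantitative assembly map,
no controlled exact sequence and no theorem on the $KK$-theory of infinite
products. It also shows that the universal constant in the theorem can be any
number greater than $1$.
\end{abstract}
\maketitle

\begin{flushleft}
{\it Keywords: Baum-Connes Conjecture, Crossed Products, Cuntz Picture,
Quantitative $K$-theory}

\medskip

{\it 2020 Mathematics Subject Classification: 19K35, 46L80}
\end{flushleft}

\tableofcontents

\section{Introduction}

Quantitative $K$-theory originates in Yu's work \cite{yu} on groups of finite
asymptotic dimension. Oyono-Oyono and Yu developed it for arbitrary filtered
$C^*$-algebras in \cite{oy-quant}. It attaches to such an algebra $E$ groups
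$K_*^{\eps,r}(E)$, built from matrices of propagation $r$ that are projections or
unitaries up to an error $\eps$. A class of $K_*^{\eps,r}(E)$ that vanishes in
$K_*(E)$ already vanishes at some finite propagation $r'$. The persistence
approximation property, introduced in \cite{oy-pap}, asks that $r'$ can be chosen
independently of the class, if a larger error is allowed.

The main theorem of \cite{oy-pap} (Theorem 3.1 in the arXiv version) establishes
this property for the reduced crossed products $A\rtimes\Ga$ by a finitely
generated group $\Ga$ that satisfies the Baum-Connes conjecture with coefficients
and has a cocompact universal example for proper actions. The error is allowed to
grow from $\eps$ to $\lambda\eps$, for a universal constant $\lambda$. The proof
gathers a sequence of counterexamples into a product algebra and then uses three
tools:
\begin{itemize}
\item the quantitative assembly maps of \cite{oy-quant}, which rest on a
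controlled version of Kasparov's descent;
\item the computation of the quantitative $K$-theory of a product, which relies
on the controlled six-term exact sequence;
\item the fact that equivariant $K$-homology of Rips complexes commutes with
infinite products of stable coefficient algebras
\cite[Proposition 3.4]{oy-max}.
\end{itemize}
The extensions to groupoids by Dell'Aiera \cite{da} and to $L^p$ operator algebras
by Wang, Wang, Zhang and Zhou \cite{wwzz} also go through quantitative assembly
maps and the quantitative $K$-theory of products.

\medskip

The purpose of this note is to prove the theorem without these three tools. We
keep from \cite{oy-pap} the idea of forming the product of a sequence of
counterexamples. The rest is replaced by the following observation. By Meyer's
equivariant version \cite{meyer} of the Cuntz picture of $KK$-theory \cite{cuntz},
the hypotheses on $\Ga$ make the functor $A\mapsto K_j(A\rtimes\Ga)$
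representable. There are a $\Ga$-$C^*$-algebra $Q$ and a class
$y\in K_j(Q\rtimes\Ga)$ such that, up to stabilization, every class is $f_*(y)$ for
an equivariant homomorphism $f:Q\to A$, and $f_*(y)=0$ only if $f$ is
null-homotopic. Now a homotopy of equivariant homomorphisms increases neither the
propagation nor the error. Hence, if $f_*(y)$ vanishes, it does so at the
propagation of one fixed representative of $y$.

Meyer's theorem is a general description of $KK^\Ga$, valid for every countable
group, and involves no filtrations, products or assembly maps. Apart from standard
facts on $K$-theory, crossed products and the definitions of \cite{oy-quant}, it is
the only result that we quote. A related device, Lafforgue's factorization of
$KK$-classes into homomorphisms and inverses of homomorphisms \cite{laff}, is used
in \cite{oy-pap} to prove compatibility statements for Kasparov products. We do not
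treat the results of \cite{oy-pap} on coarse spaces.

\medskip

Section \ref{sec-survey} contains the definitions, one elementary lemma and the
statement of Meyer's theorem. In section \ref{sec-pap} we deduce the
representability statement and prove the theorem, for every $\lambda>1$.

\section{Background on quantitative $K$-theory and $KK$-theory}\label{sec-survey}

\subsection{Quantitative $K$-theory}

We follow the conventions of \cite{oy-pap}. A {\bf filtration} of a $C^*$-algebra
$E$ is an increasing family $(E_r)_{r>0}$ of closed self-adjoint subspaces with
dense union, such that $E_rE_s\subset E_{r+s}$, and $1\in E_r$ if $E$ is unital.
Elements of $E_r$, and matrices over $E_r$, have {\bf propagation} $r$. A
homomorphism is {\bf filtered} if it does not increase propagation. We write $E^+$
for $E$ with a new unit adjoined, even if $E$ is unital. It is filtered by
$E_r+\C$, and $\rho:E^+\to\C$ is the scalar part.

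Let $0<\eps<1/4$ and let $D$ be a unital filtered $C^*$-algebra. A matrix over $D$
of propagation $r$ is
\begin{itemize}
\item an {\bf $\eps$-$r$-projection} $p$ if $p=p^*$ and $\|p^2-p\|<\eps$; we then
write $\kappa_0(p)$ for its spectral projection on $(1/2,\infty)$;
\item an {\bf $\eps$-$r$-unitary} $u$ if $\|u^*u-1\|<\eps$ and $\|uu^*-1\|<\eps$.
\end{itemize}
The former may be enlarged by zero blocks and the latter by identity blocks. The
group $K_0^{\eps,r}(D)$ consists of classes $[p,l]$, with $p$ an
$\eps$-$r$-projection and $l\in\N$. Here $[p,l]=[p',l']$ if, for some $k$, the
matrices $\diag(p,I_{k+l'})$ and $\diag(p',I_{k+l})$ are homotopic through
$\eps$-$r$-projections. The group $K_1^{\eps,r}(D)$ consists of classes $[u]$ of
$\eps$-$r$-unitaries, with $[u]=[u']$ if $u$ and $u'$ are homotopic through
$3\eps$-$2r$-unitaries.

For an arbitrary filtered $C^*$-algebra $E$ one sets
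\begin{align*}
K_0^{\eps,r}(E)&=\{[p,l]\in K_0^{\eps,r}(E^+):\ \rank\kappa_0(\rho(p))=l\},\\
K_1^{\eps,r}(E)&=K_1^{\eps,r}(E^+).
\end{align*}
Scalar $\eps$-projections $p$ of given size and with $\kappa_0(p)$ of given rank
form a path connected set, and so do scalar $\eps$-unitaries of given size. It
follows that scalar matrices represent $0$ in these groups, and that for unital
$E$ the projection $E^+\cong E\oplus\C\to E$ identifies the two definitions.

There are natural maps
$$\iota^{\eps,r}_*:K_*^{\eps,r}(E)\to K_*(E),\qquad
[p,l]\mapsto[\kappa_0(p)]-[I_l],\quad [u]\mapsto[u],$$
and $K_*^{\eps,r}(E)\to K_*^{\eps',r'}(E)$ for $\eps\leqslant\eps'$ and
$r\leqslant r'$. We say that an equality holds \emph{in} one of these groups if it
holds for the images there. A filtered homomorphism induces maps on the groups
$K_*^{\eps,r}$. A point-norm continuous path of filtered homomorphisms carries each
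representative to a homotopy with the same $\eps$ and $r$. So its two ends induce
the same map on $K_*^{\eps,r}$.

Let $\K$ be the algebra of compact operators on $\ell^2(\Ga)\ts\ell^2(\N)$, where
$\Ga$ is the group to be considered below. We filter $E\ts\K$ by the closures of the
algebraic tensor products $E_r\odot\K$. We fix a rank one projection $e\in\K$ and
write $m:E\to E\ts\K$ for the map $a\mapsto a\ts e$. The next lemma is essentially
in \cite[Section 1]{oy-quant}. We prove it, since we want (ii) with no change of
$\eps$.

\begin{lemma}\label{lem-basic}
Let $E$ be a filtered $C^*$-algebra and let $0<\eps<1/4$.
\begin{itemize}
\item[(i)] Every element of $K_*(E)$ comes from $K_*^{\eps,r}(E)$ for some $r>0$.
\item[(ii)] If two elements of $K_*^{\eps,r}(E)$ are equal in $K_*(E)$, then they
are equal in $K_*^{\eps,R}(E)$ for some $R\geqslant r$.
\item[(iii)] The map $m_*:K_*^{\eps,r}(E)\to K_*^{\eps,r}(E\ts\K)$ has trivial
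kernel.
\end{itemize}
\end{lemma}

\begin{proof}
Let us speak of $\eps$-projections and $\eps$-unitaries when no condition is put on
the propagation. They form open subsets of the self-adjoint part of $M_n(E^+)$ and
of $M_n(E^+)$ respectively. In both spaces the elements of finite propagation are
dense. This gives (i).

For (ii), note that an $\eps$-projection $p$ is joined to $\kappa_0(p)$ by the
segment between them, and an $\eps$-unitary $u$ is joined to a unitary by the path
$u|u|^{-t}$, $0\leqslant t\leqslant1$. By functional calculus these paths consist
of $\eps$-projections and $\eps$-unitaries. So, after adding identity blocks as in
the definition, representatives of the two classes are joined by a path of
$\eps$-projections or $\eps$-unitaries. By compactness and openness, we may replace
it by a polygonal path with the same ends whose vertices have finite propagation.
Take for $R\geqslant r$ a bound for the propagation of the vertices.

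For (iii), suppose that $m_*(x)=0$. This is witnessed by a homotopy $c(t)+b(t)$,
with $c(t)\in M_n(\C)$ and $b(t)\in M_n(E)\ts\K$, from the image under $m$ of a
representative $a\in M_n(E^+)$ of $x$ to a scalar matrix. Let $e_N\geqslant e$ be
projections of rank $N$ in $\K$ increasing strongly to $1$. Then
$e_Nb(t)e_N\to b(t)$ uniformly in $t$. For large $N$, the path $c(t)+e_Nb(t)e_N$
therefore satisfies the same strict inequalities. It has the same ends and no
larger propagation, and its entries lie in $(E\ts M_N(\C))^+$. Applying the unital
filtered homomorphism $(E\ts M_N(\C))^+\to M_N(E^+)$, we get a homotopy over $E^+$
from $\diag(a,\rho(a),\dots,\rho(a))$ to a scalar matrix. The blocks $\rho(a)$ are
scalar, so $x=0$.
\end{proof}

\subsection{Crossed products}

Let $\Ga$ be a finitely generated group with a word length. For a
$\Ga$-$C^*$-algebra $A$, the reduced crossed product $A\rtimes\Ga$ is filtered by
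the spaces of sums $\sum_{|\gamma|\leqslant r}a_\gamma\delta_\gamma$. Recall that an
element of $A\rtimes\Ga$ is determined by its Fourier coefficients $a_\gamma$, and
that its norm bounds theirs. Equivariant homomorphisms induce filtered
homomorphisms of crossed products. Equivariant homotopies induce point-norm
continuous paths of such homomorphisms.

We let $\Ga$ act on $\K$ by conjugation with the left translations $L_\gamma$ of
$\ell^2(\Ga)\ts\ell^2(\N)$. The usual isomorphism
\begin{equation}\label{equ-untwist}
(A\ts\K)\rtimes\Ga\cong(A\rtimes\Ga)\ts\K,\qquad
(a\ts k)\delta_\gamma\mapsto a\delta_\gamma\ts kL_\gamma,
\end{equation}
is natural in $A$ and identifies the filtrations. We treat it as an equality.

\subsection{$KK$-theory and equivariant homomorphisms}

Write $[Q,A]_\Ga$ for the set of equivariant homomorphisms $Q\to A$ modulo
equivariant homotopy. The following theorem is proved in
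\cite[Sections 5 and 6]{meyer}; see also \cite{meyer-survey}.

\begin{theorem}[Meyer]\label{thm-meyer}
Let $P$ be a separable $\Ga$-$C^*$-algebra. There are a separable
$\Ga$-$C^*$-algebra $Q$ and an element $\theta\in KK^\Ga(P,Q)$ such that, for every
separable $\Ga$-$C^*$-algebra $A$, the map
$$[Q,A\ts\K]_\Ga\longrightarrow KK^\Ga(P,A\ts\K),\qquad f\mapsto f_*(\theta),$$
is bijective.
\end{theorem}

One takes for $Q$ the Cuntz algebra $q\big(P\ts\K(\ell^2(\Ga))\big)$, where $qC$ is
the kernel of the folding map $C*C\to C$, and for $\theta$ the canonical
$KK^\Ga$-equivalence between $P$ and $Q$. In the references, the target is written
as $KK^\Ga(P,A)$ by means of Morita equivalence.

\section{Persistence approximation property}\label{sec-pap}

For a filtered $C^*$-algebra $E$, and for $0<\eps\leqslant\eps'<1/4$ and
$0<r\leqslant r'$, we consider the statement from \cite{oy-pap}:

\smallskip

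\noindent $\PA_*(E,\eps,\eps',r,r')$: every element of $K_*^{\eps,r}(E)$ that
vanishes in $K_*(E)$ vanishes in $K_*^{\eps',r'}(E)$.

\smallskip

\begin{theorem}\label{thm-main}
Let $\Ga$ be a finitely generated group such that
\begin{itemize}
\item the Baum-Connes assembly map for $\Ga$ is bijective for all separable
coefficient algebras;
\item $\Ga$ has a cocompact universal example for proper actions.
\end{itemize}
Then for all $0<\eps<\eps'<1/4$ and $r>0$, there exists $r'\geqslant r$ such that
$\PA_*(A\rtimes\Ga,\eps,\eps',r,r')$ holds for every $\Ga$-$C^*$-algebra $A$.
\end{theorem}

Taking $\eps'=\lambda\eps$ gives the theorem of Oyono-Oyono and Yu with any
constant $\lambda>1$. As in their proof, $r'$ does not depend on $A$. The algebra
$A$ need not be unital or separable.

\subsection{A universal class}

The two hypotheses on $\Ga$ are used only through the following statement of
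ordinary $K$-theory.

\begin{proposition}\label{prop-universal}
Let $\Ga$ be as in theorem \ref{thm-main} and let $j\in\{0,1\}$. There are a
$\Ga$-$C^*$-algebra $Q$ and a class $y\in K_j(Q\rtimes\Ga)$ such that, for every
$\Ga$-$C^*$-algebra $A$:
\begin{itemize}
\item[(i)] every element of $K_j((A\ts\K)\rtimes\Ga)$ is equal to $f_*(y)$ for some
equivariant homomorphism $f:Q\to A\ts\K$;
\item[(ii)] an equivariant homomorphism $f:Q\to A\ts\K$ with $f_*(y)=0$ is
equivariantly homotopic to $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ be a cocompact universal example and set $P=C_0(X\times\R^j)$, with trivial
action on $\R^j$. Since $X$ is cocompact, the source of the assembly map \cite{bch}
in degree $j$ with separable coefficients $C$ is
$KK_j^\Ga(C_0(X),C)=KK^\Ga(P,C)$. So we have isomorphisms
$$\mu_C:KK^\Ga(P,C)\longrightarrow K_j(C\rtimes\Ga),$$
natural in $C$. Take $Q$ and $\theta$ from theorem \ref{thm-meyer} and set
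$y=\mu_Q(\theta)$. If $A$ is separable, naturality gives
$f_*(y)=\mu_{A\ts\K}(f_*(\theta))$. Thus $f\mapsto f_*(y)$ is a bijection from
$[Q,A\ts\K]_\Ga$ onto $K_j((A\ts\K)\rtimes\Ga)$, which proves (i) and (ii).

For general $A$, the group $K_j((A\ts\K)\rtimes\Ga)$ is the inductive limit of the
groups $K_j((A_0\ts\K)\rtimes\Ga)$, where $A_0$ runs through the separable invariant
subalgebras of $A$. This gives (i). If $f_*(y)=0$, then for $A_0$ large enough, $f$
takes its values in $A_0\ts\K$ and $f_*(y)$ vanishes in
$K_j((A_0\ts\K)\rtimes\Ga)$. This gives (ii).
\end{proof}

\subsection{Proof of theorem \ref{thm-main}}

It is enough to treat each degree $j\in\{0,1\}$ separately. Suppose that no $r'$
works in degree $j$. Then for every integer $i\geqslant r$ there are a
$\Ga$-$C^*$-algebra $A_i$, with crossed product $E_i=A_i\rtimes\Ga$, and a class
$x_i\in K_j^{\eps,r}(E_i)$ that vanishes in $K_j(E_i)$ but not in
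$K_j^{\eps',i}(E_i)$. We shall find a single $R$ such that every $x_i$ vanishes in
$K_j^{\eps',R}(E_i)$. This is a contradiction as soon as $i\geqslant R$.

\medskip

\noindent{\it Step 1: one class for the whole sequence.}
If $j=1$, write $x_i=[u_i]$ with $u_i\in M_{n_i}(E_i^+)$. If $j=0$, write
$x_i=[p_i,n_i]$ with $p_i\in M_{2n_i}(E_i^+)$. This is possible, since a
representative $(p,l)$ of size $n$ may be replaced by $(\diag(p,I_{n-l},0_l),n)$.
Set
$$D_i=M_{n_i}(E_i^+),\qquad B=\prod_iM_{n_i}(A_i),\qquad S=\prod_iM_{n_i}(\C),$$
where the products consist of bounded sequences. The coordinate maps define a
homomorphism $B\rtimes\Ga\to\prod_iM_{n_i}(E_i)$. It is injective, since elements of
$B\rtimes\Ga$ are determined by their Fourier coefficients. Consider the unital
$C^*$-algebra
$$D=B\rtimes\Ga+S\subset\prod_iD_i,$$
filtered by the spaces $(B\rtimes\Ga)_s+S$, with its coordinate maps
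$\pi_i:D\to D_i$. Taking scalar parts gives an extension
\begin{equation}\label{equ-ext}
0\longrightarrow B\rtimes\Ga\longrightarrow D\longrightarrow S\longrightarrow0.
\end{equation}

A bounded sequence of elements of $D_i$ of propagation $r$ is an element of $D$ of
propagation $r$. Indeed, its scalar parts are bounded, and what remains has finitely
many Fourier coefficients, each of which is a bounded sequence. Since $\eps<\eps'$,
it follows that $u=(u_i)$ is an $\eps'$-$r$-unitary of $D$ if $j=1$, and that
$p=(p_i)$ is an $\eps'$-$r$-projection of $M_2(D)$ if $j=0$. Let
$x\in K_j^{\eps',r}(D)$ be $[u]$ or $[p,1]$ accordingly. When matrices over $D_i$
are read as matrices over $E_i^+$, the class $\pi_{i,*}(x)$ becomes $x_i$.

The image of $x$ in $K_j(S)$ is zero. For $j=1$, this is because $S$ is a von
Neumann algebra. For $j=0$, it is because each $\kappa_0(\rho(p_i))$ has rank $n_i$,
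and so is unitarily equivalent to $\diag(I_{n_i},0)$. By the exact sequence of
\eqref{equ-ext}, the class $\iota_j^{\eps',r}(x)\in K_j(D)$ comes from some
$z\in K_j(B\rtimes\Ga)$. The map $K_j(M_{n_i}(E_i))\to K_j(D_i)$ is injective and
$x_i$ vanishes in $K_j(E_i)$. Hence
\begin{equation}\label{equ-zero}
\pi_{i,*}(z)=0\quad\text{in }K_j(M_{n_i}(E_i))\text{ for every }i.
\end{equation}

\medskip

\noindent{\it Step 2: the choice of $R$.}
Let $Q$ and $y$ be as in proposition \ref{prop-universal}. By lemma
\ref{lem-basic}(i), $y$ comes from a class $y_0\in K_j^{\eps',r_0}(Q\rtimes\Ga)$ for
some $r_0\geqslant r$. By proposition \ref{prop-universal}(i) and
\eqref{equ-untwist}, there is an equivariant homomorphism $f:Q\to B\ts\K$ such that
$f_*(y)=m_*(z)$. It induces a filtered homomorphism
$$F:Q\rtimes\Ga\longrightarrow(B\rtimes\Ga)\ts\K\subset D\ts\K.$$
The classes $m_*(x)$ and $F_*(y_0)$ are equal in $K_j(D\ts\K)$. By lemma
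\ref{lem-basic}(ii), there is $R\geqslant r_0$ such that
\begin{equation}\label{equ-R}
m_*(x)=F_*(y_0)\quad\text{in }K_j^{\eps',R}(D\ts\K).
\end{equation}

\medskip

\noindent{\it Step 3: vanishing in each coordinate.}
Fix $i$ and let $f_i:Q\to M_{n_i}(A_i)\ts\K$ be the $i$th coordinate of $f$. By
\eqref{equ-zero}, we have $f_{i,*}(y)=m_*(\pi_{i,*}(z))=0$. By proposition
\ref{prop-universal}(ii), $f_i$ is equivariantly homotopic to $0$. The homomorphism
$(\pi_i\ts\id)\circ F$ is induced by $f_i$, so it is homotopic to $0$ through
filtered homomorphisms. Applying $\pi_i\ts\id$ to \eqref{equ-R}, we obtain
$$m_*(\pi_{i,*}(x))=\big((\pi_i\ts\id)\circ F\big)_*(y_0)=0
\quad\text{in }K_j^{\eps',R}(D_i\ts\K).$$
By lemma \ref{lem-basic}(iii), $\pi_{i,*}(x)$ vanishes in $K_j^{\eps',R}(D_i)$.
Reading the corresponding homotopy in matrices over $E_i^+$, we see that $x_i$
vanishes in $K_j^{\eps',R}(E_i)$. The number $R$ does not depend on $i$, so the
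proof is complete. \qed

\medskip

The null-homotopies of the $f_i$ are chosen one at a time and are never combined
into a homotopy over $B$. They need not be equicontinuous, and we never need to
know whether $z$ is zero. This is why no theorem on products is required.

\end{document}
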